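\documentclass[twoside]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{myexample}{Example}
\newenvironment{exa}{\myexample}{\hfill\IEEEQED \endmyexample}
\newenvironment{dfn}{\textit{Definition: }}{}
\newenvironment{rem}{\textit{Remark: }}{}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bet}{\boldsymbol{\eta}}
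\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}

\title{On the Capacity of Noncoherent Multiple-Access Channels with Unequal Coherence Times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
  This paper considers the noncoherent multiple-antenna multiple-access channel in Rayleigh block fading when each user has its own coherence blocks, of arbitrary lengths and alignment. Only inner and outer bounds on the degrees of freedom of this channel were previously known. The main contribution is to determine the capacity region to within $\log\log P + O(1)$ bits per user, where $P$ is the largest power constraint, for any numbers of users and antennas and any powers. The approximating region is a polytope, described by the ranks of explicit matrices, and is attained by Gaussian inputs that are switched on and off, and scaled, block by block. This gives the exact degrees-of-freedom region. Closed forms are obtained for large receive arrays and for coherence times that divide one another. They show that orthogonal pilots are suboptimal: with a few spare receive antennas, a user pays nothing for the channel uncertainty of slower users. Finally, it is proved that $K$ single-antenna users with suitably staggered blocks all attain their single-user degrees of freedom with $K+1$ receive antennas.
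\end{abstract}

\begin{IEEEkeywords}
  Block fading, capacity region, coherence disparity, degrees of freedom, multiple-access channel, multiplicative matrix channel, noncoherent communication.
\end{IEEEkeywords}

\section{Introduction}

Noncoherent fading channels are channels whose gains are known in advance to neither end of the link. For a single link in Rayleigh block fading~\cite{Marzetta.99}, the cost of this ignorance at high power was found by Zheng and Tse~\cite{Zheng.02}. With coherence time $T$ and the best number $u$ of active antennas, the channel has $u(1-u/T)$ degrees of freedom (DoF), and $u$ pilot slots per block suffice to attain them. In an uplink, however, the users move at different speeds and among different scatterers. Their coherence blocks need not have the same length, nor start at the same time.

We study the multiple-access channel (MAC) in which each user has its own coherence blocks. Over a frame of $T$ slots, it obeys the law\footnote{Boldface symbols denote random quantities, and the corresponding italic symbols denote their values.}
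\begin{equation} \label{eq:law}
  \bY = \bG \bX + \bZ,
\end{equation}
where $\bG$ and $\bZ$ have i.i.d.\ Gaussian entries. The input $\bX$ has one row for each pair formed by a transmit antenna and one of its coherence blocks, and this row is zero outside the block. The channel is thus a multiplicative matrix channel whose input has a prescribed pattern of zeros and whose rows belong to different users.

This problem was posed by Fadel and Nosratinia~\cite{Fadel.16}. For coherence times that divide one another, they obtained an inner bound on the DoF region by means of orthogonal pilots, and an outer bound by means of an enhanced channel with equal coherence times. These bounds do not meet in general. To our knowledge, the region has remained unknown even for two single-antenna users. When the coherence times are equal, the region for two such users was found by Ngo~{\it et al.}~\cite{Ngo.18}, and the two-source finite-field counterpart of~\eqref{eq:law} was solved for large fields by Jafari~{\it et al.}~\cite{Jafari.11}.

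Our approach comes from the work of N\'obrega, Silva, and Uch\^oa-Filho~\cite{Nobrega.13} on finite-field matrix channels. They observed that, when the transfer matrix is uniform given its rank, the output depends on the input only through its row space, and the conditional entropy of the output depends only on the input rank. The capacity is then an optimization over a distribution of ranks. Moreover, revealing the rank costs at most the logarithm of the number of its values, so that an input of constant rank is nearly optimal~\cite[Theorems~4 and~5]{Nobrega.13}. The Gaussian matrix in~\eqref{eq:law} has the analogous symmetry, but the rank alone no longer says enough. Two inputs of equal rank behave differently when their row spaces are spanned by rows of different users or different blocks. Also, in the presence of noise, the rank depends on the resolution at which the input is viewed. We therefore replace the rank by a set of \emph{pivot rows}, each labeled by the power level at which it becomes visible. This label takes only polylogarithmically many typical values. Once it is revealed, the output is confined, at every resolution, to the neighborhood of a semialgebraic set of known dimension.

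In this way we determine the capacity region to within $\log\log P + O(1)$ bits, for all numbers of users and antennas, all powers, and all coherence patterns. The optimization over input distributions is reduced to a linear program over a distribution of pivot sets. The exact DoF region follows, which settles the multiple-access problem of~\cite{Fadel.16}. We then evaluate the region in closed form in several cases. For coherence times $T_k$ that divide one another, pilots give $u_k(1 - \sum_i u_i/T_i)$ DoF to user~$k$ when each user $i$ activates $u_i$ antennas. We show that, with enough receive antennas, the optimum is obtained by deleting from this sum all users slower than $k$. We also show that staggering the blocks of users with a common coherence time $\tau$ raises the largest possible sum DoF from at most $\tau/4$ to nearly $\tau - 1$.

A related line of work treats single links whose fading is correlated within a block. Morgenshtern~{\it et al.}~\cite{Morgenshtern.13} and Koliander~{\it et al.}~\cite{Koliander.14} showed that additional receive antennas can then resolve part of the channel uncertainty, and a gain of up to a factor of four appears in~\cite{Koliander.14} as well. Our achievability proof uses their method, which combines a Jacobian determinant with B\'ezout's theorem. Unequal link strengths with a common coherence time were studied in~\cite{Sebastian.20}, and staggered blocks were used in~\cite{Jafar.12} to align interference at receivers that know the channel. Our converse relies on two classical tools, namely Gram--Schmidt orthogonalization with pivoting~\cite{Businger.65} and a covering bound for semialgebraic sets~\cite{Yomdin.04}.

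Section~\ref{sec:background} collects notation and known facts, and Section~\ref{sec:model} defines the channel. Section~\ref{sec:example} works out a small example. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} offers some closing comments.

\section{Notation and Background} \label{sec:background}

Logarithms are to base $2$, and $[K] = \{1, \ldots, K\}$. We write $\|A\|$ for the Frobenius norm of a matrix $A$, and $\langle A \rangle$ for its row space. For $\calI \subseteq [T]$, we let $\CC^{\calI}$ be the space of row vectors of length $T$ that vanish outside $\calI$. For $R \in \RR^K$ and $S \subseteq [K]$, we set $R(S) = \sum_{k \in S} R_k$. The vector $(R - c)^+$ has entries $\max\{R_k - c, 0\}$. A \emph{standard Gaussian} vector or matrix has i.i.d.\ $\mathcal{CN}(0,1)$ entries. A nonnegative integer random variable with mean $m$ has entropy at most $\log (e(1+m))$.

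A property holds \emph{generically} if it holds outside a proper algebraic subset, in which case it holds almost surely at a standard Gaussian point. A matrix with polynomial entries has its largest rank generically. If the entries are zeros and distinct variables, this rank is the largest number of variables no two of which share a row or a column~\cite{Edmonds.67}.

The image of a real polynomial map is a semialgebraic set, and its dimension is the largest rank of the differential of the map~\cite{Bochnak.98}. We will use the following covering bound~\cite[Ch.~5]{Yomdin.04}. The constant there depends only on the ambient dimension and on the number and degrees of the defining polynomials, so that it is uniform over the fibers of a fixed set.

\medskip

\begin{lem} \label{lem:covering}
  Let $\calW \subseteq \RR^a \times \RR^{a'}$ be semialgebraic, with fibers $\calW_x = \{ y : (y,x) \in \calW \}$. There is a constant $C$, depending only on $\calW$, with the following property. If $\dim \calW_x \leq \delta$ and $0 < \epsilon \leq r$, then the intersection of $\calW_x$ with any ball of radius $r$ can be covered by at most $C (r/\epsilon)^{\delta}$ balls of radius $\epsilon$.
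\end{lem}

\medskip

The next fact goes in the opposite direction. It is a form of the argument in~\cite{Morgenshtern.13,Koliander.14}, and we include a proof in Appendix~\ref{ape:jacobian}.

\medskip

\begin{lem} \label{lem:jacobian}
  Let $\bth \in \CC^D$ and $\bet$ be independent standard Gaussian vectors, and let $\Phi(\theta,\eta) \in \CC^D$ be a polynomial map of degree at most $2$. Suppose that $\det (\partial \Phi / \partial \theta) = \alpha \, Q(\theta,\eta)$, where $\alpha > 0$ and $Q$ is a nonzero polynomial. Then
  \[
    h(\Phi(\bth,\bet) \,|\, \bet) \geq \log \alpha^2 - c_Q,
  \]
  where $c_Q$ is finite and depends only on $Q$ and $D$.
\end{lem}

\medskip

Finally, we recall two facts on a memoryless MAC with inputs $\bX_1, \ldots, \bX_K$, output $\bY$, and average power constraints~\cite{ElGamal.11}. Let $\bX_S = (\bX_k)_{k \in S}$. First, if the inputs meet the constraints and are independent given a time-sharing variable $\bq$, then all rates with $R(S) \leq I(\bX_S; \bY | \bX_{S^c}, \bq)$ for every $S$ lie in the capacity region. Second, for every $R$ in the capacity region and every $\epsilon > 0$, Fano's inequality yields an input distribution that meets the constraints and satisfies $R(S) \leq I(\bX_S; \bY | \bX_{S^c}) + \epsilon$ for every $S$.

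\section{Channel Model} \label{sec:model}

There are $K$ users and a receiver with $N$ antennas. User $k$ has $M_k$ antennas, and $M = \sum_k M_k$. Time is divided into frames of $T$ slots, and each user has its own partition of $[T]$ into \emph{coherence blocks}. The blocks need not be intervals, so the slots may also be the elements of a time--frequency grid. The gain vector from a transmit antenna to the receiver is standard Gaussian and constant over a block. It is independent across antennas, blocks, and frames, and no terminal knows it. Patterns in which the users never share a block boundary are treated at the end of Section~\ref{sec:results}.

\medskip

\begin{dfn}
  A \emph{stream} is a pair formed by a transmit antenna and a coherence block of the user that owns it. Let $\calA$ be the set of streams and $n = |\calA|$. Stream $j$ has user $k(j)$ and block $\calI_j$. A set $B \subseteq \calA$ is \emph{independent} if one can choose distinct slots $t_j \in \calI_j$, for $j \in B$.
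\end{dfn}

\medskip

The signal of stream $j$ is a row vector $x_j \in \CC^{\calI_j}$, and its gain is a column vector $g_j \in \CC^N$. Let $\calX$ be the set of $n \times T$ matrices whose $j$th row lies in $\CC^{\calI_j}$ for all $j$. The output of a frame is
\[
  \bY = \sum_{j \in \calA} \bg_j \bx_j + \bZ = \bG \bX + \bZ,
\]
where $\bX \in \calX$, and where $\bG$ and $\bZ$ are standard Gaussian and independent of each other and of $\bX$. For $B \subseteq \calA$, we write $X_B$ for the rows indexed by $B$. For $S \subseteq [K]$, we write $X_S$ for the rows of the users in $S$, and $B_S = \{ j \in B : k(j) \in S \}$. Note that $B$ is independent if and only if $X_B$ has full row rank for some, and hence for generic, $X \in \calX$.

The users send independent messages. User $k$ has average power at most $P_k \geq 1$ per slot, which also accounts for its path loss, and $P = \max_k P_k$. Let $\calC$ be the capacity region, in bits per slot. The \emph{DoF region} is the set of limits of $R/\log P$, with $R \in \calC$, as $P_1 = \cdots = P_K = P \to \infty$. The term $O(1)$ always denotes a quantity bounded by a constant that depends only on the antenna numbers and the partitions.

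Given $\bX = X$, the rows of $\bY$ are i.i.d.\ Gaussian with covariance matrix $I_T + X^* X$. Hence
\begin{equation} \label{eq:conditional-entropy}
  h(\bY | \bX) = N \, E[\log \det (I_T + \bX^* \bX)] + NT \log (\pi e).
\end{equation}
Roughly speaking, each dimension of $\langle X \rangle$ costs $N$ dimensions of the output, as in the finite-field channel of~\cite{Nobrega.13}.

\section{Motivating Example} \label{sec:example}

The following example shows that a receiver can do better than estimating every gain from pilots.

\medskip

\begin{exa} \label{exa:two-users}
  Take two single-antenna users and $T = 8$. User~1 has two blocks of length $4$, with gains $g$ and $g'$. User~2 has one block of length $8$, with gain $g''$. Orthogonal pilots for the three streams take three slots. With $N \geq 2$, they give the DoF pair $(5/8, 5/8)$.

  Now let $N = 3$, and ignore the noise. User~1 sends a pilot in slots $1$ and $5$, and data in the other six slots. User~2 is silent in slots $1$ and $5$, sends a known symbol in slot $2$, and sends data in the other five slots. The receiver reads $g$ and $g'$ from the pilots. The columns received in the first half of the frame span the plane $\spn\{g, g''\}$, and those in the second half span $\spn\{g', g''\}$. These two planes of $\CC^3$ meet in the line through $g''$. The receiver can therefore separate the users, and the known symbol fixes the scale of $g''$. This suggests the pair $(6/8, 5/8)$, in which user~1 loses nothing to user~2.

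  Theorem~\ref{thm:nested} below confirms this pair and gives the whole region. Table~\ref{tab:example} lists the bounds on $8d_1$, $8d_2$, and $8(d_1+d_2)$ for the relevant sets of active streams. For $N = 2$, the nonzero vertices of the DoF region, multiplied by $8$, are
  \[
    (0,7), \quad (3,6), \quad (5,5), \quad (6,4), \quad (6,0).
  \]
  For $N \geq 3$, they are $(0,7)$, $(6,5)$, and $(6,0)$. In particular, the sum DoF equal $10/8$ for $N = 2$ and $11/8$ for $N \geq 3$. The cooperative bound for a common coherence time of $8$ slots is $12/8$.
\end{exa}

\begin{table}
  \centering
  \caption{Bounds on $(8d_1,\ 8d_2,\ 8d_1 + 8d_2)$ in Example~\ref{exa:two-users}}
  \label{tab:example}
  \begin{tabular}{lcc}
    \hline
    Active streams & $N = 2$ & $N \geq 3$ \\
    \hline
    User 2 only & $(0,7,7)$ & $(0,7,7)$ \\
    User 2 and one block of user 1 & $(3,6,9)$ & $(3,6,9)$ \\
    User 2 and both blocks of user 1 & $(6,5,10)$ & $(6,5,11)$ \\
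    Both blocks of user 1 only & $(6,0,6)$ & $(6,0,6)$ \\
    \hline
  \end{tabular}
\end{table}

\medskip

Two features of the example persist in general. The region depends on the receive antennas in excess of the number of active streams. Also, as the vertex $(3,6)$ shows, a user may need to be active in only some of its blocks. The natural unit of activity is thus the stream, rather than the antenna.

\section{Main Results} \label{sec:results}

We now state the results, deferring all proofs to Section~\ref{sec:proofs}. For an independent set $B$, a set of users $S$, and matrices $G \in \CC^{N \times n}$ and $X \in \calX$, consider the linear space
\begin{equation} \label{eq:tangent}
  \calT_B(S) = \Big\{ \sum_{j \in B} \gamma_j x_j + \sum_{j \in B_S} g_j \delta_j : \gamma_j \in \CC^N, \ \delta_j \in \CC^{\calI_j} \Big\}.
\end{equation}
It consists of the first-order changes of the output when the streams in $B$ are active, and the gains and the signals of the users in $S$ are perturbed. Let $D_B(S)$ be its largest dimension over all $(G,X)$, which is attained generically. Define
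\begin{equation} \label{eq:f}
  f_B(S) \triangleq \frac{D_B(S) - N|B|}{T}.
\end{equation}
For generic $X$, the first sum in~\eqref{eq:tangent} fills a space of dimension $N|B|$. Hence $0 \leq f_B(S) \leq N$, and $f_B(S)$ is nondecreasing in~$S$. Each value is obtained from the rank of one explicit matrix, evaluated at a random point.

To account for the powers, let $\lambda = (\lambda_j)_{j \in \calA}$ be a nonnegative vector with independent support, and set
\begin{equation} \label{eq:F}
  B_\lambda(s) = \{ j : \lambda_j > s \}, \qquad F_\lambda(S) = \int_0^\infty f_{B_\lambda(s)}(S) \, ds.
\end{equation}
We call $\lambda$ a \emph{level assignment} if, in addition, $\lambda_j \leq \log P_{k(j)}$ for all $j$. Let $\calR$ be the set of nonnegative $R \in \RR^K$ for which there is a random level assignment $\blam$ satisfying
\begin{equation} \label{eq:region}
  R(S) \leq E[F_{\blam}(S)], \quad \text{for all } S \subseteq [K].
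\end{equation}

\medskip

\begin{thm} \label{thm:main}
  The region $\calR$ is a polytope, and in~\eqref{eq:region} it suffices to take levels in $\{0, \log P_1, \ldots, \log P_K\}$. There is a constant $c$, which does not depend on the powers, such that the following holds:
  \begin{enumerate}
    \item If $R \in \calR$, then $(R - c)^+ \in \calC$. These rates are achieved by time sharing among independent Gaussian inputs in which stream $j$ has power $2^{\lambda_j}/M$ if $\lambda_j > 0$, and is silent otherwise.
    \item If $R \in \calC$, then $(R - \log(1 + \log P) - c)^+ \in \calR$.
  \end{enumerate}
\end{thm}

\medskip

\begin{rem}
  The double-logarithmic term cannot be removed, and its coefficient cannot be lowered. For $K = M = N = T = 1$, we have $\calR = \{0\}$, while the capacity is $\log\log P + O(1)$~\cite{Lapidoth.03}. This term is the cost of revealing the levels, and it corresponds to the cost of revealing the rank in~\cite[Theorem~5]{Nobrega.13}.
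\end{rem}

\medskip

With equal powers, only the levels $0$ and $\log P$ are needed, and we obtain the following.

\medskip

\begin{cor} \label{cor:dof}
  The DoF region is the set $\calD$ of nonnegative $d \in \RR^K$ for which there is a probability distribution $p$ on the independent sets satisfying
  \begin{equation} \label{eq:dof}
    d(S) \leq \sum_B p(B) f_B(S), \quad \text{for all } S \subseteq [K].
  \end{equation}
\end{cor}

\medskip

\begin{rem}
  Suppose that the frame is a single block for every user. Modulo the first sum, the space~\eqref{eq:tangent} is the tensor product of $\spn\{g_j : j \in B_S\}$ and $\CC^T / \langle X_B \rangle$, so that
  \begin{equation} \label{eq:aligned}
    f_B(S) = \min\{N, |B_S|\} \, (1 - |B|/T).
  \end{equation}
  This agrees with~\cite{Zheng.02} for one user and with~\cite{Ngo.18} for two single-antenna users.
\end{rem}

\medskip

We next evaluate $f_B$. For large receive arrays, it is given by a matching number, whatever the coherence pattern.

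\medskip

\begin{thm} \label{thm:large-array}
  Suppose that $N \geq \min\{n, T\}$. Let $\nu_j(B)$ be the largest number of streams $i \in B$ that can be assigned distinct slots $t_i \in \calI_i \setminus \calI_j$. Then, for every independent set $B$,
  \[
    T f_B(S) = \sum_{j \in B_S} \big( |\calI_j| - |B| + \nu_j(B) \big).
  \]
\end{thm}

\medskip

For smaller arrays, define a \emph{cell} as a nonempty intersection of $K$ blocks, one from each user. All gains are constant over a cell. When the cells are not too short, the input matrix can be eliminated from the formula.

\medskip

\begin{thm} \label{thm:cells}
  Suppose that every cell has at least $M$ slots. Then every $B \subseteq \calA$ is independent. For a cell $\sigma$, let $W_\sigma = \spn\{ g_j : j \in B_S, \ \sigma \subseteq \calI_j \}$. For generic $G$,
  \begin{equation} \label{eq:cells}
    T f_B(S) = \sum_\sigma |\sigma| \dim W_\sigma - \sum_{j \in B} \dim \bigcap_{\sigma \subseteq \calI_j} W_\sigma.
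  \end{equation}
\end{thm}

\medskip

We now turn to the setting of~\cite{Fadel.16}, which we call \emph{nested}. Here the blocks of user $k$ are consecutive intervals of length $T_k$, each $T_k$ divides $T_{k+1}$, and $T_K = T$. The distinct blocks form a tree under inclusion, whose leaves are the cells. For a node $v$, let $u_v$ be the number of streams in $B$ whose block equals $v$, and let $a_v$ be the number of streams in $B_S$ whose block contains $v$. Define, from the leaves upward,
\begin{equation} \label{eq:recursion}
  \kappa_v =
  \begin{cases}
    (N - a_v)^+, & \text{if $v$ is a leaf,} \\
    \min \{ (N - a_v)^+, \ \sum_w \kappa_w \}, & \text{otherwise,}
  \end{cases}
\end{equation}
where the sum is over the children $w$ of $v$.

\medskip

\begin{thm} \label{thm:nested}
  The following holds in the nested setting with $T_1 \geq M$:
  \begin{enumerate}
    \item For every $N$, $B$, and $S$,
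    \begin{equation} \label{eq:nested}
      T f_B(S) = T_1 \sum_{v \text{ leaf}} (N - \kappa_v) - \sum_v u_v (N - \kappa_v).
    \end{equation}
    \item Suppose that the coherence times are not all equal, and let $L \geq 2$ be the least ratio of a longer one to a shorter one. If $(L-1)(N-M) \geq M$, then $\calD$ consists of the nonnegative vectors dominated by a convex combination of the points
    \begin{equation} \label{eq:nested-points}
      d_k = u_k \Big( 1 - \sum_{i : T_i \leq T_k} \frac{u_i}{T_i} \Big), \quad k \in [K],
    \end{equation}
    where $u_k \in \{0, \ldots, M_k\}$.
  \end{enumerate}
\end{thm}

\medskip

\begin{rem}
  With orthogonal pilots, the sum in~\eqref{eq:nested-points} would run over all users. The condition on $N$ holds whenever $N \geq 2M$. If $L > M$, a single spare antenna is enough.
\end{rem}

\medskip

Our last results concern users that may never share a block boundary. Suppose that all blocks are intervals of at most $\tau$ slots and that the pattern of blocks is periodic. This covers arbitrary integer coherence times with arbitrary offsets. Let $\calD_\infty$ be the DoF region of this channel. For a multiple $T$ of the period, cut the time axis into frames of $T$ slots, splitting the blocks that cross a frame boundary. Let $\calD_T$ be the region~\eqref{eq:dof} for the resulting partitions.

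\medskip

\begin{thm} \label{thm:periodic}
  If $d \in \calD_\infty$, then $(d - 2N\tau/T)^+ \in \calD_T$. If $d \in \calD_T$, then $(d - 2N\tau/T)^+ \in \calD_\infty$. Consequently, $\calD_\infty$ is the limit of $\calD_T$ as $T \to \infty$.
\end{thm}

\medskip

\begin{cor} \label{cor:staggered}
  Consider $K \leq \tau$ single-antenna users with the same coherence time $\tau$, no two of which share a block boundary.
  \begin{enumerate}
    \item If every cell has at least $K$ slots and $N \geq K + 1$, then $\calD_\infty = [0, 1 - 1/\tau]^K$.
    \item If $N \geq q\tau$ for a positive integer $q$, then all users simultaneously achieve $(1 - 1/q)(1 - 1/\tau)$ DoF.
  \end{enumerate}
\end{cor}

\medskip

\begin{rem}
  Offsets as in the first part exist whenever $\tau \geq K^2$. In the second part, the sum DoF for $K = \tau$ approach $\tau - 1$ as $N \to \infty$. If the blocks are aligned instead, then~\eqref{eq:aligned} limits the sum DoF to $\tau/4$ for all $K$ and $N$.
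\end{rem}

\section{Proofs} \label{sec:proofs}

We begin with three lemmas. The first one attaches to each input matrix the label that takes the place of its rank.

\medskip

\begin{lem} \label{lem:pivots}
  To each $X \in \calX$ one can assign, measurably, a vector $\mu$ of nonnegative integers indexed by $\calA$ such that:
  \begin{enumerate}
    \item the support of $\mu$ is independent;
    \item for every $s \geq 0$, every row of $X$ is within distance $2^{s/2}$ of $\langle X_{B_\mu(s)} \rangle$;
    \item $\log \det (I_T + X^* X) \geq \sum_j \mu_j - T$;
    \item $\mu_j \leq 1 + \log(1 + \|x_j\|^2)$, for all $j$.
  \end{enumerate}
\end{lem}

\begin{IEEEproof}
  Choose streams $j_1, j_2, \ldots$ as follows. At step $i$, take a row that is farthest from the span of the rows already chosen, breaking ties by a fixed order, and let $\rho_i$ be its distance from that span. Stop as soon as every row is within distance $1$ of the span. If $r$ rows were chosen, then $r \leq T$ and $\rho_1 \geq \cdots \geq \rho_r > 1$. Set $\rho_{r+1} = 1$ and $m_i = \lceil \log \rho_i^2 \rceil$. Let $\mu_{j_i} = m_i$ for $i \leq r$, and let $\mu_j = 0$ for all other $j$.

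  The chosen rows are linearly independent, which gives~1). Since the $m_i$ are nonincreasing and $m_{r+1} = 0$, for each $s \geq 0$ we have $B_\mu(s) = \{j_1, \ldots, j_i\}$ for some $i \leq r$ with $m_{i+1} \leq s$. Every row is within distance $\rho_{i+1} \leq 2^{s/2}$ of the span of these $i$ rows, which gives~2). The determinant in~3) is the sum of all principal minors of $XX^*$, including the empty one. They are nonnegative, and the minor on the chosen rows equals $\prod_{i \leq r} \rho_i^2 \geq \prod_{i \leq r} 2^{m_i - 1}$. This gives~3). Finally, 4) follows from $\rho_i \leq \|x_{j_i}\|$.
\end{IEEEproof}

\medskip

The next lemma is the converse for one frame. It does not require the inputs of the users to be independent.

\medskip

\begin{lem} \label{lem:converse}
  Let $\bX \in \calX$ satisfy $E\|\bx_j\|^2 \leq T P_{k(j)}$ for all $j$. There is a random level assignment $\blam$ such that, for all $S$,
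  \[
    \frac{1}{T} I(\bX_S ; \bY | \bX_{S^c}) \leq E[F_{\blam}(S)] + \log(1 + \log P) + O(1).
  \]
\end{lem}

\begin{IEEEproof}
  Let $\bmu$ be the vector assigned to $\bX$ by Lemma~\ref{lem:pivots}. Let $\bxi$ be the least nonnegative integer with
  \[
    2^{\bxi} > \sqrt{n} \, \|\bG\| + \|\bZ\|.
  \]
  The mean and the entropy of $\bxi$ are $O(1)$. By part~4) of Lemma~\ref{lem:pivots} and Jensen's inequality, $E[\max_j \bmu_j] \leq \log P + O(1)$. The support of $\bmu$ takes at most $2^n$ values and has at most $T$ elements. Bounding the entropy of each nonzero coordinate given the support, and using Jensen's inequality again, we get
  \begin{equation} \label{eq:label-entropy}
    H(\bmu) \leq T \log(1 + \log P) + O(1).
  \end{equation}

  Fix $S$. For an independent set $B$, let $\calV_B$ be the set of all matrices $\sum_{j \in B} \gamma_j x'_j$, where $\gamma_j \in \CC^N$ is arbitrary, $x'_j \in \CC^{\calI_j}$ is arbitrary for $j \in B_S$, and $x'_j = x_j$ for $j \in B \setminus B_S$. This set depends on $X$ only through $X_{S^c}$, and it is a fiber of a semialgebraic set that depends only on $B$ and $S$. It is the image of a polynomial map whose differential, at every point, has a space of the form~\eqref{eq:tangent} as its image. Therefore, for every value of $X_{S^c}$, the real dimension of $\calV_B$ is at most $2 D_B(S)$.

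  Every $N \times T$ matrix whose rows lie in $\langle X_B \rangle$ belongs to $\calV_B$. By part~2) of Lemma~\ref{lem:pivots}, for each $s \geq 0$ we may write $X = X' + X''$, where the rows of $X'$ lie in $\langle X_{B_\mu(s)} \rangle$ and $\|X''\| \leq \sqrt{n} \, 2^{s/2}$. Then $GX' \in \calV_{B_\mu(s)}$, and so
  \begin{equation} \label{eq:near}
    \dist(Y, \calV_{B_\mu(s)}) \leq \|G X'' + Z\| < 2^{\xi + s/2}.
  \end{equation}

  Now condition on $(\bmu, \bxi, \bX_{S^c})$. Let $s_0 > \cdots > s_q = 0$ be the distinct numbers among $0$ and the coordinates of $\mu$, so that $q \leq T$. Write $B_i = B_\mu(s_i)$ and $\epsilon_i = 2^{\xi + s_i/2}$. By~\eqref{eq:near}, the output lies in the set
  \[
    \Omega = \{ Y : \dist(Y, \calV_{B_i}) < \epsilon_i, \text{ for } i = 0, \ldots, q \},
  \]
  which is determined by the conditioning. We cover $\Omega$ one scale at a time. As $B_0$ is empty, $\calV_{B_0} = \{0\}$, and $\Omega$ lies in one ball of radius $2\epsilon_0$. Consider any ball of radius $2\epsilon_{i-1}$, with $i \geq 1$. Each point of $\Omega$ in this ball is within $\epsilon_i$ of a point of $\calV_{B_i}$ in the concentric ball of radius $3\epsilon_{i-1}$. By Lemma~\ref{lem:covering}, the latter points can be covered by at most
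  \[
    C \left( \frac{3\epsilon_{i-1}}{\epsilon_i} \right)^{2 D_{B_i}(S)} \leq C \, 9^{NT} \, 2^{(s_{i-1} - s_i) D_{B_i}(S)}
  \]
  balls of radius $\epsilon_i$. Doubling their radii covers the part of $\Omega$ in the original ball. After $q$ steps the balls have radius $2^{\xi+1}$. Since $B_\mu(s) = B_i$ for $s_i \leq s < s_{i-1}$, we conclude that
  \[
    \log \vol(\Omega) \leq \int_0^\infty D_{B_\mu(s)}(S) \, ds + 2NT\xi + O(1).
  \]
  A density supported on $\Omega$ has entropy at most $\log \vol(\Omega)$. Thus
  \begin{align}
    h(\bY | \bX_{S^c})
      & \leq h(\bY | \bX_{S^c}, \bmu, \bxi) + H(\bmu) + H(\bxi) \nonumber \\
      & \leq E \int_0^\infty D_{B_{\bmu}(s)}(S) \, ds + H(\bmu) + O(1). \label{eq:upper}
  \end{align}
  On the other hand, $\sum_j \mu_j = \int_0^\infty |B_\mu(s)| \, ds$. By~\eqref{eq:conditional-entropy} and part~3) of Lemma~\ref{lem:pivots},
  \begin{equation} \label{eq:lower}
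    h(\bY | \bX) \geq E \int_0^\infty N |B_{\bmu}(s)| \, ds - O(1).
  \end{equation}
  Subtracting~\eqref{eq:lower} from~\eqref{eq:upper}, and using~\eqref{eq:label-entropy}, we obtain the desired bound with $\bmu$ in place of $\blam$.

  It remains to enforce the upper limits on the levels. Let $\blam_j = \min\{\bmu_j, \log P_{k(j)}\}$. This is a level assignment, and it does not depend on $S$. The sets $B_\mu(s)$ and $B_\lambda(s)$ differ only for $s$ in a set of measure at most $\sum_j (\mu_j - \lambda_j)$. As $0 \leq f_B(S) \leq N$, it follows that
  \[
    F_\mu(S) \leq F_\lambda(S) + N \sum_j (\mu_j - \lambda_j).
  \]
  Finally, by part~4) of Lemma~\ref{lem:pivots} and $P_{k(j)} \geq 1$,
  \begin{align*}
    E[\bmu_j - \blam_j]
      & \leq 1 + E \log \left( 1 + \frac{1 + \|\bx_j\|^2}{P_{k(j)}} \right) \\
      & \leq 1 + \log(2 + T),
  \end{align*}
  which completes the proof.
\end{IEEEproof}

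\medskip

We now show that a Gaussian input with given levels meets this bound, for all sets $S$ at once.

\medskip

\begin{lem} \label{lem:achievability}
  Let $\lambda$ be a level assignment with support $B$, and let $\alpha_j = (2^{\lambda_j}/M)^{1/2}$. For $j \in B$, let $\bx_j = \alpha_j \bw_j$, where the $\bw_j$ are independent and standard Gaussian on $\calI_j$. For $j \notin B$, let $\bx_j = 0$. This input meets the power constraints, and, for all~$S$,
  \[
    \frac{1}{T} I(\bX_S ; \bY | \bX_{S^c}) \geq F_\lambda(S) - O(1).
  \]
\end{lem}

\begin{IEEEproof}
  In each slot, user $k$ has at most $M_k$ active streams, each with power at most $P_k/M$. So the constraints are met. By~\eqref{eq:conditional-entropy} and the inequalities of Hadamard and Jensen,
  \begin{align}
    h(\bY | \bX)
      & \leq N \sum_{j \in B} \log(1 + T 2^{\lambda_j}) + O(1) \nonumber \\
      & \leq \int_0^\infty N |B_\lambda(s)| \, ds + O(1). \label{eq:ach-noise}
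  \end{align}

  Regard the noiseless output $\sum_{j \in B} \alpha_j g_j w_j$ as a function of the entries of $g_j$, for $j \in B$, and of $w_j$, for $j \in B_S$. Each of these variables belongs to one stream. The derivative with respect to a variable of stream $j$ is $\alpha_j$ times a matrix of the form $e_a w_j$ or $g_j e_t^{\mathsf{T}}$, where $e_a$ and $e_t$ are coordinate vectors. For any $B' \subseteq B$, the matrices belonging to the streams in $B'$ span the space $\calT_{B'}(S)$, evaluated at the gains $g_j$ and the rows $w_j$. Fix a generic point, at which this space has dimension $D_{B'}(S)$ for every $B' \subseteq B$.

  Go through the variables in order of decreasing level, and keep a variable if its derivative is not in the span of those already kept. This yields a vector $\theta$ of $D = D_B(S)$ variables. For each $s \geq 0$, exactly $D_{B_\lambda(s)}(S)$ of them belong to streams in $B_\lambda(s)$. Hence the sum of their levels is
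  \[
    \Lambda = \int_0^\infty D_{B_\lambda(s)}(S) \, ds.
  \]
  Let $\eta$ consist of all remaining entries of the $g_j$ and $w_j$, for $j \in B$. In particular, $\eta$ determines $X_{S^c}$.

  Since the $D$ derivatives are linearly independent, there is a set $J$ of $D$ entries of the noiseless output, forming a vector $\Phi(\theta,\eta)$, whose Jacobian determinant in $\theta$ is nonzero at the fixed point. This determinant equals $\alpha \, Q(\theta,\eta)$, where $\alpha^2 = 2^\Lambda M^{-D}$. The nonzero polynomial $Q$ is a minor of a matrix that does not involve the powers, so it belongs to a fixed finite list. We have
  \begin{align*}
    h(\bY | \bX_{S^c})
      & \overset{(a)}{\geq} h(\bY_J | \bet) + h(\bY_{J^c} | \bY_J, \bet) \\
      & \overset{(b)}{\geq} h(\Phi(\bth,\bet) | \bet) + h(\bZ_{J^c}) \\
      & \overset{(c)}{\geq} \Lambda - O(1),
  \end{align*}
  where $(a)$ follows by conditioning on $\bet$, $(b)$ follows by further conditioning on $\bZ_J$ in the first term and on $\bth$ in the second, and $(c)$ follows from Lemma~\ref{lem:jacobian}. Subtracting~\eqref{eq:ach-noise} gives the result.
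\end{IEEEproof}

\medskip

With these lemmas in hand, we can prove the theorems.

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
  Fix an independent set and an ordering of its elements. The level assignments that vanish outside this set, and that are nonincreasing in this ordering, form a polytope on which every $F_\lambda(S)$ is linear in $\lambda$. Its defining inequalities either compare two coordinates or compare a coordinate with $0$ or some $\log P_k$. At a vertex, every coordinate therefore lies in $\{0, \log P_1, \ldots, \log P_K\}$. Replacing each value of $\blam$ by a random vertex with the same mean leaves~\eqref{eq:region} unchanged. So finitely many level assignments suffice, and $\calR$ is the projection of a polytope. In particular, it is closed.

  We will twice use the following observation. Let $\phi$ be a nonnegative and nondecreasing set function, and let $R(S) \leq \phi(S) + \beta$ for all $S$, with $\beta \geq 0$. Then $R' = (R - \beta - \beta')^+$, with $\beta' \geq 0$, satisfies
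  \begin{equation} \label{eq:shift}
    R'(S) \leq (\phi(S) - \beta')^+, \quad \text{for all } S.
  \end{equation}
  Indeed, if the set $S'$ of $k \in S$ with $R'_k > 0$ is nonempty, then $R'(S) \leq R(S') - \beta - \beta' \leq \phi(S) - \beta'$.

  For part~1), let $\blam$ be a random level assignment with finitely many values that satisfies~\eqref{eq:region}. Use it as the time-sharing variable, together with the inputs of Lemma~\ref{lem:achievability}. For a suitable constant $c$, this gives
  \[
    \frac{1}{T} I(\bX_S ; \bY | \bX_{S^c}, \blam) \geq (E[F_{\blam}(S)] - c)^+.
  \]
  By~\eqref{eq:shift}, with $\beta = 0$ and $\beta' = c$, the rates $(R - c)^+$ lie in~$\calC$.

  For part~2), let $R \in \calC$ and $\epsilon > 0$. The frames form a memoryless MAC, so Fano's inequality and Lemma~\ref{lem:converse} provide a random level assignment with
  \[
    R(S) \leq E[F_{\blam}(S)] + \log(1 + \log P) + c + \epsilon
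  \]
  for all $S$, after enlarging $c$ if necessary. Apply~\eqref{eq:shift} with $\beta' = 0$, and let $\epsilon \to 0$.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Corollary~\ref{cor:dof}]
  With equal powers, we may take $\lambda$ equal to $\log P$ on an independent set $B$ and to $0$ elsewhere. Then $F_\lambda(S) = f_B(S) \log P$, so that $\calR = (\log P) \, \calD$. As $\calD$ is closed, the claim follows from Theorem~\ref{thm:main}.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:large-array}]
  Let $(G,X)$ be generic, and let $U = \langle X_B \rangle$. The first sum in~\eqref{eq:tangent} ranges over $\CC^N \otimes U$, which has dimension $N|B|$. Since $|B| \leq \min\{n,T\} \leq N$, the vectors $g_j$, for $j \in B$, are linearly independent. The quotient of $\calT_B(S)$ by $\CC^N \otimes U$ is therefore the direct sum of the spaces $g_j \otimes (\CC^{\calI_j} + U)/U$, for $j \in B_S$. The $j$th summand has dimension $|\calI_j| - \dim(U \cap \CC^{\calI_j})$. Now $U \cap \CC^{\calI_j}$ is the kernel of the restriction of $U$ to the slots outside $\calI_j$. The rank of this restriction is the generic rank of the corresponding columns of $X_B$, which is $\nu_j(B)$. Hence the kernel has dimension $|B| - \nu_j(B)$.
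\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cells}]
  Assign each stream to some cell in its block. A cell lies in the blocks of exactly $M$ streams and has at least $M$ slots, so distinct slots can be chosen. Thus every set of streams is independent.

  Let $(G,X)$ be generic, and let $\calT'$ and $\calT''$ be the spaces filled by the first and second sums in~\eqref{eq:tangent}. We have $\dim \calT' = N|B|$. The space $\calT''$ consists of all matrices whose columns in each cell $\sigma$ lie in $W_\sigma$, so that $\dim \calT'' = \sum_\sigma |\sigma| \dim W_\sigma$.

  To find their intersection, consider $\sum_{j \in B} \gamma_j x_j \in \calT'$ and a cell $\sigma$. The rows $x_j$ with $\sigma \subseteq \calI_j$ remain linearly independent when restricted to $\sigma$, because there are at most $M \leq |\sigma|$ of them. All other rows vanish on $\sigma$. So the columns of the sum in $\sigma$ span the same space as the vectors $\gamma_j$ with $j \in B$ and $\sigma \subseteq \calI_j$. It follows that the sum lies in $\calT''$ if and only if $\gamma_j \in \bigcap_{\sigma \subseteq \calI_j} W_\sigma$ for every $j \in B$. The $\gamma_j$ are determined by the sum, so $\dim(\calT' \cap \calT'')$ is the second term in~\eqref{eq:cells}. The result follows from $T f_B(S) = \dim \calT'' - \dim(\calT' \cap \calT'')$.
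\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:nested}]
  Draw the gains from the standard Gaussian distribution. For a node $v$, let $W_v$ be the intersection of the spaces $W_\sigma$ over the leaves $\sigma \subseteq v$. By Theorem~\ref{thm:cells}, part~1) follows once we show that $W_v$ has codimension $\kappa_v$ almost surely. Let $A_v$ be the span of the gains of the streams in $B_S$ whose blocks contain $v$. It has codimension $(N - a_v)^+$. For a leaf, $W_v = A_v$, and the claim holds.

  For any other node, $W_v$ is the intersection of the spaces $W_w$ over the children $w$, and each of these contains $A_v$. Condition on the gains that span $A_v$. The space $W_w \cap A_v^\perp$ is then determined by the projections onto $A_v^\perp$ of the gains of the streams whose blocks lie in $w$. These sets of streams are disjoint for different children, and the law of the projections is invariant under the unitary group of $A_v^\perp$. By induction, the spaces $W_w \cap A_v^\perp$ are thus independent and uniformly distributed subspaces of $A_v^\perp$, with codimensions $\kappa_w$. Almost surely, their intersection has codimension $\min\{\dim A_v^\perp, \sum_w \kappa_w\}$, as claimed.

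  For part~2), note that $a_v \leq M < N$ and that $L(N - M) \geq N$. A node that is not a leaf has at least $L$ children. By induction, $\kappa_v = N - a_v$ for every $v$. Substituting in~\eqref{eq:nested}, we get
  \[
    T f_B(S) = \sum_{j \in B_S} \big( |\calI_j| - |\{ j' \in B : \calI_{j'} \subseteq \calI_j \}| \big).
  \]
  This is additive in $S$. So $\calD$ consists of the nonnegative vectors dominated by a convex combination of the points $d^B$ with entries $d^B_k = f_B(\{k\})$.

  Let $u_k(t)$ be the number of streams of user $k$ in $B$ whose block contains slot $t$. If $T_i \leq T_k$, then $\sum_t u_k(t) u_i(t) / T_i$ counts the pairs $(j,j') \in B_{\{k\}} \times B_{\{i\}}$ with $\calI_{j'} \subseteq \calI_j$. Therefore
  \[
    d^B_k = \frac{1}{T} \sum_{t=1}^T u_k(t) \Big( 1 - \sum_{i : T_i \leq T_k} \frac{u_i(t)}{T_i} \Big).
  \]
  Each $d^B$ is thus an average of points of the form~\eqref{eq:nested-points}. Conversely, each of those points equals $d^B$ for a set $B$ in which $u_k(t)$ does not depend on $t$.
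\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:periodic}]
  Call a stream of the frame \emph{cut} if its block is part of a block that crosses a frame boundary. Let $\calI$ be the set of slots of the frame that lie in the block of some cut stream. Then $|\calI| \leq 2\tau$.

  Consider a code of $b$ frames for the true channel. If the output columns in $\calI$ are deleted from every frame, the remaining columns have the same conditional law as in the model of Section~\ref{sec:model}. By the power constraints, the deleted columns add at most $b(2N\tau \log P + O(1))$ to any conditional mutual information between messages and outputs. Fano's inequality and Lemma~\ref{lem:converse} therefore give
  \[
    d(S) \leq \sum_B p(B) f_B(S) + 2N\tau/T,
  \]
  for every $d \in \calD_\infty$, some distribution $p$, and all $S$. Here we used the compactness of the set of distributions $p$ to let $P \to \infty$. The first claim follows from~\eqref{eq:shift}.

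  For the second claim, let $B'$ be obtained from $B$ by removing the cut streams. The space $\calT_B(S)$ is contained in the sum of $\calT_{B'}(S)$ and the space of matrices supported on the columns in $\calI$. Hence $D_B(S) \leq D_{B'}(S) + 2N\tau$, and
  \[
    f_{B'}(S) \geq f_B(S) - 2N\tau/T.
  \]
  When the cut streams are silent, the true channel coincides with the model of Section~\ref{sec:model}. So we may apply Lemma~\ref{lem:achievability} with each $B$ replaced by $B'$, and conclude by~\eqref{eq:shift}.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Corollary~\ref{cor:staggered}]
  Take frames of $T = q\tau$ slots that start at a block boundary of user~1, and let $B$ be the set of streams that are not cut. Each user has at least $q - 1$ of them, and their first slots are distinct, so $B$ is independent. In both parts we will show that
  \begin{equation} \label{eq:staggered}
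    T f_B(S) = (\tau - 1) |B_S|.
  \end{equation}
  By Lemma~\ref{lem:achievability}, all users then achieve $(1 - 1/q)(1 - 1/\tau)$ DoF on the true channel.

  For part~2), fix $j \in B$. Assign to each stream of $B$ that starts before $j$ its first slot, and to each one that starts after $j$ its last slot. These slots are distinct and lie outside $\calI_j$. Thus $\nu_j(B) = |B| - 1$, and~\eqref{eq:staggered} follows from Theorem~\ref{thm:large-array}.

  For part~1), we apply Theorem~\ref{thm:cells}. Since $N \geq K + 1$, any $K + 1$ generic gains are linearly independent. The first term in~\eqref{eq:cells} is therefore $\tau |B_S|$. Fix $j \in B$. Its block consists of $K$ consecutive cells $\sigma_1, \ldots, \sigma_K$, and exactly one other user changes its gain between two consecutive cells. So we can list the gains of the other streams that meet $\calI_j$ as $v_1, \ldots, v_{2K-2}$, in such a way that
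  \[
    W_{\sigma_i} \subseteq W_i \triangleq \spn\{ g_j, v_i, \ldots, v_{i+K-2} \}.
  \]
  We claim that $W_1 \cap \cdots \cap W_i = \spn\{ g_j, v_i, \ldots, v_{K-1} \}$. This is clear for $i = 1$. If it holds for some $i < K$, then this space and $W_{i+1}$ are both spanned by subsets of the $K + 1$ independent vectors $g_j, v_i, \ldots, v_{i+K-1}$. Their intersection is spanned by the vectors they share, which proves the claim for $i + 1$.

  Taking $i = K$, we see that $\bigcap_i W_{\sigma_i}$ lies in the line through $g_j$. It equals this line if $j \in B_S$. Otherwise it is zero, since then $g_j \notin W_{\sigma_1}$. The second term in~\eqref{eq:cells} is thus $|B_S|$, and~\eqref{eq:staggered} holds. Letting $q \to \infty$ gives every point of $[0, 1 - 1/\tau]^K$. Conversely, a user has at most $1 - 1/\tau$ DoF even when the other signals are removed, by~\eqref{eq:aligned}.
\end{IEEEproof}

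\section{Conclusions} \label{sec:conclusion}

We have determined the capacity region of the noncoherent MAC with arbitrary coherence blocks to within a double-logarithmic term, and its DoF region exactly. As in the finite-field channel of~\cite{Nobrega.13}, an isotropic transfer matrix makes it possible to summarize the input by a label that is cheap to reveal, and to optimize over the distribution of that label alone. Here the label is a set of pivot rows together with their levels.

The resulting region is in general larger than the one given by orthogonal pilots. A gain that stays fixed while others change can be identified from the received subspaces, and spare antennas let the receiver exploit this. Differences in the length or the alignment of the coherence blocks are therefore a resource in the uplink.

Several questions remain. When the cells are short and the receive array is small, we have described $f_B$ as a generic rank, but we have no combinatorial formula for it. The constant in Theorem~\ref{thm:main} depends on the frame and has not been optimized. Our converse also uses the single-letter form of the MAC capacity region, and so it does not settle the broadcast channel with unequal coherence times, which was also considered in~\cite{Fadel.16}.

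\appendices
\section{Entropy of a Quadratic Map} \label{ape:jacobian}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:jacobian}]
  We first show that $E \log |Q(\bth,\bet)|$ is finite. Its positive part is clearly integrable. Regard $Q$ as a polynomial of degree $m$ in one variable $z$, with leading coefficient $Q_1$, which is a nonzero polynomial in the other variables. By Jensen's formula, the mean of $\log|Q|$ over the circle $|z| = \rho$ is at least $\log|Q_1| + m \log \rho$. A standard Gaussian variable is circularly symmetric, and the logarithm of its modulus is integrable. The claim follows by induction on the number of variables.

  For almost every $\eta$, the Jacobian determinant is nonzero for almost every $\theta$. A solution of $\Phi(\theta,\eta) = y$ at which it is nonzero is isolated. By B\'ezout's theorem, there are at most $2^D$ such solutions, so that $H(\bth \,|\, \Phi, \bet) \leq D$, where $\Phi = \Phi(\bth,\bet)$. The real Jacobian determinant is $|\alpha Q|^2$. The change-of-variables formula for finite-to-one maps now gives
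  \begin{align*}
    h(\Phi | \bet)
      & = h(\bth) + E \log |\alpha Q(\bth,\bet)|^2 - H(\bth \,|\, \Phi, \bet) \\
      & \geq \log \alpha^2 + D \log(\pi e) + 2 E \log |Q(\bth,\bet)| - D,
  \end{align*}
  as required.
\end{IEEEproof}

\end{document}
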